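\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
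\DeclareMathOperator{\ch}{ch}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Modular lifts of $q$-binomial identities]{The $q$-binomial identities that lift
to modular plethystic $\SL_2(\F)$-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $E$ for the natural module of $\SL_2(\F)$. The plethysm
$\Sym_m\Sym^d E\cong\bigwedge^m\Sym^{m+d-1}E$ has a $q$-binomial coefficient as its
character. For every infinite field $\F$ of prime characteristic $p$, we determine
exactly when two direct sums of tensor products of these plethysms are isomorphic.
The answer is a finite list of explicit polynomial identities, obtained by splitting
each $m$ and $d$ into blocks of base $p$ digits. It decides, for every identity
between $q$-binomial coefficients and every $p$, whether the identity lifts to an
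isomorphism of these modules. We deduce new families of isomorphisms valid over every
field. For instance, King's isomorphism for the conjugate hooks $(a+1,1^b)$ and
$(b+1,1^a)$ has an instance valid over every field if and only if all prime divisors
of $a+b+1$ are congruent to $1$ modulo $(a+b)/\gcd(a,b)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field and $E$ is the natural module for $\SL_2(\F)$. We write
$\Sym^rV$ for the symmetric quotient of $V^{\otimes r}$ and $\Sym_rV$ for the
subspace of symmetric tensors. Put $V_n=\Sym^{n-1}E$, so that $\dim V_n=n$, and for
$m,d\in\N_0$ put
\[ W(m,d)=\textstyle\bigwedge^m V_{m+d}. \]
The character of $V_n$ is $[n]=(q^n-q^{-n})/(q-q^{-1})$, and that of $W(m,d)$ is the
corresponding $q$-binomial coefficient $\qbinom{m+d}{m}_q$. Over $\C$, therefore,
every identity between sums of products of $q$-binomial coefficients is an
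isomorphism of representations; see \cite{King,PW} for the complex theory. In prime
characteristic this is false, and a basic question about modular plethysms is which
identities survive.

Several are known to survive over every field. By \cite{AFPRW,McDW}, Hermite
reciprocity and the Wronskian isomorphism hold in the form
\begin{equation}\label{eq:Hermite}
W(m,d)\cong\Sym_m\Sym^dE\cong\Sym^d\Sym_mE,\qquad W(m,d)^*\cong W(d,m).
\end{equation}
The main theorem of Martinez and Wildon \cite{MW} identifies the kernel of exterior
multiplication: for $m\ge2$ there is an exact sequence
\begin{equation}\label{eq:MW}
0\to V_{m-1}\otimes W(m,d+1)\to W(m-1,d+1)\otimes V_{m+d}\to W(m,d)\to0 .
\end{equation}
Guti\'errez, Mart\'inez, Szwej and Wildon \cite{GMSW} then proved that
\begin{align}
W(a,b)\otimes W(a+b,c)&\cong W(a,b+c)\otimes W(b,c),\label{eq:trinomial}\\
W(a,b)\otimes W(a+b+1,c)&\cong\Delta^{(a+1,1^b)}\Sym^{b+c}E,\label{eq:hook}
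\end{align}
where $\Delta^\lambda$ is the Weyl functor; \eqref{eq:hook} was conjectured in
\cite{MW}. In \cite{GMSW2} they lift a further identity to a filtration. In the other
direction, \cite[Theorem~1.6]{McDW} gives hook plethysms that are isomorphic over $\C$
but not in characteristic $p$. Each of these results concerns one family of
identities. The following theorem decides all identities between the $W(m,d)$, in
every characteristic.

\begin{theorem}\label{thm:main}
Let $\F$ be an infinite field of characteristic $p>0$. Let $M$ and $N$ be finite
direct sums of tensor products of modules $W(m,d)$. Then $M\cong N$ as
$\SL_2(\F)$-representations if and only if $M$ and $N$ take the same value under
every substitution
\begin{equation}\label{eq:Lucas}
W(m,d)\longmapsto\prod_{i=0}^k\qbinom{m_i+d_i}{m_i}_{q_i}\;
\prod_{0\le i<j\le k}t_{ij}^{\,m_id_j-m_jd_i}
\end{equation}
in which $\oplus$ and $\otimes$ are read as sum and product, and
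\begin{enumerate}[\upshape(i)]
\item $k\ge0$ and $1=Q_0<Q_1<\dots<Q_k$ are powers of $p$;
\item $m=\sum_im_iQ_i$ and $d=\sum_id_iQ_i$, with $0\le m_i,d_i<Q_{i+1}/Q_i$ for $i<k$;
\item for $i<k$, $q_i^2$ is a primitive complex root of unity of order $Q_{i+1}/Q_i$;
\item $q_k$ and the $t_{ij}$ are arbitrary non-zero complex numbers.
\end{enumerate}
The `if' direction also holds for finite fields of characteristic $p$.
\end{theorem}

The case $k=0$ of \eqref{eq:Lucas} is the ordinary character. If $Q_k$ exceeds every
$m$ and $d$ that occurs then $Q_k$ may be omitted. Thus there are finitely many
identities of Laurent polynomials to check, and finitely many primes at which a given
complex isomorphism can fail. The additions $m_i+d_i$ record base $p$ carries, as in
the $q$-analogue of Lucas' theorem. The parameters $t_{ij}$ record the dualities:
they are inverted when $W(m,d)$ is replaced with $W(d,m)$.

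For tensor products, the theorem says that the character and one alternating form
together make a complete invariant: see Corollary~\ref{cor:products}. We use this to
find exactly when $W(m,d)$ is self-dual (Corollary~\ref{cor:Hermite}), when King's
isomorphism for conjugate hooks holds (Corollary~\ref{cor:King}), and when the Star
of David identity lifts (Corollary~\ref{cor:David}).

The main tool, constructed in \S\ref{sec:contraction}, is a tensor functor sending
$W(Qm,Qd)$ to $W(m,d)$, for $Q$ a power of $p$. It is an infinitesimal version of the
Brauer construction \cite{Broue}. The sequence \eqref{eq:MW} lets us lift tilting
summands through this functor, and in \S\ref{sec:proof} we combine this with
\eqref{eq:trinomial} in an induction on the number of digits. The idea of factorising
exterior powers by digits, modulo a tensor ideal, is due to Brundan,
Entova-Aizenbud, Etingof and Ostrik \cite{BEEO}, who categorified Lucas' theorem in
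the semisimplified category of tilting modules for $\GL_n$. Here no summands may be
discarded, and the modules are usually not tilting for $\SL_2$.

\subsection{Preliminaries}
All our modules are defined over the prime field. By the Noether--Deuring theorem,
and the density of $\SL_2(\F)$ in the algebraic group when $\F$ is infinite, we may
assume that $\F$ is algebraically closed. Let $G=\SL_2(\F)$. Modules are rational and
finite-dimensional, $M^{[s]}$ is the $s$th Frobenius twist of $M$, and $[M:Z]$ is the
multiplicity of an indecomposable $Z$ as a direct summand of $M$. \emph{The letters
$P,Q,R,S$ always denote powers of $p$.}

We regard characters as polynomials in $y=q+q^{-1}$. For $Q>1$ let $\Omega_Q$ be the
set of $q\in\C^\times$ such that $q^2$ has order $Q$, and let $\phi_Q=[Q]/[Q/p]$. This
is a monic integral polynomial in $y$ of degree $Q-Q/p$. Its zeros are simple and
correspond to $q\in\Omega_Q$, and its value at $q=1$ is $p$. We say that $(m,d)$
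\emph{carries at $Q$} if $(m\bmod Q)+(d\bmod Q)\ge Q$. This holds if and only if
$\ch W(m,d)$ vanishes on $\Omega_Q$.

\subsubsection*{Tilting modules}
Let $L(j)$, $\Delta(j)$ and $T(j)$ be the simple, Weyl and indecomposable tilting
modules of highest weight $j$. We use the following facts from
\cite[II.3, II.4, II.E]{Jantzen}. A module $M$ has a good filtration if and only if
$\Ext_G^{i}(\Delta(j),M)=0$ for all $i>0$ and all $j$, and every module has a finite
right resolution by modules with good filtrations. Modules with Weyl filtrations are
closed under tensor products, summands and kernels of surjections. Tilting modules
are determined by their characters, and have no higher extensions between them. The
modules $V_1,\dots,V_p$ are simple and tilting. The Steinberg module
$V_{p^r}=\bigotimes_{i<r}V_p^{[i]}$ is self-dual, and $V_{p^r}\otimes T^{[r]}$ is
tilting whenever $T$ is. Since any $M$ is a summand of $M\otimes M^*\otimes M$,
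\begin{equation}\label{eq:cube}
V_Q\text{ is a summand of }V_Q^{\otimes3}.
\end{equation}

\subsubsection*{Acyclic modules}
Let $U$ be the root subgroup that raises weights, and $B$ the Borel subgroup
containing it. Every $B$-homomorphism between $G$-modules is a $G$-homomorphism
\cite[II.4.7]{Jantzen}. We identify $V_n$ with the polynomials in $x$ of degree less
than $n$, so that $U$ acts by translations and $x^i$ has weight $n-1-2i$.

For $Q=p^s$ let $U_Q$ be the $s$th Frobenius kernel of $U$. Its group algebra has as
a basis the divided powers $e^{(a)}$ for $a<Q$. It is the truncated polynomial algebra
on the elements $\partial_S=e^{(S/p)}$ for $1<S\le Q$, with $\partial_S^p=0$. The
module $V_Q$ is $U_Q$-free of rank one. For $Q>1$, we call a $U_Q$-module
\emph{$Q$-acyclic} if it is free over $\F[\partial_Q]/(\partial_Q^p)$. This property
passes to summands and duals.

\begin{lemma}\label{lem:acyclic}
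Let $Q=p^s>1$.
\begin{enumerate}[\upshape(i)]
\item A $U_Q$-module $M$ is $Q$-acyclic if and only if $M\otimes V_{Q/p}$ is
$U_Q$-free. Hence if $M$ is $Q$-acyclic then so is every $M\otimes N$, and if $M$ is
not $Q$-acyclic then neither is $M\otimes V_{Q/p}$.
\item The character of a $Q$-acyclic $G$-module is divisible by $\phi_Q$.
\item A $G$-module that is $S$-acyclic for all $1<S\le Q$ is injective for the
Frobenius kernel $G_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P=Q/p$. Since $M\otimes V_P$ is $U_P$-free, it is $U_Q$-free if and only if
$\partial_Q$ acts freely on its $U_P$-invariants. These are the elements
$\sum_{a<P}(-1)^ae^{(a)}v\otimes x^a$ for $v\in M$. After applying $\partial_Q$ to such
an element, the coefficient of $x^0$ is
$\sum_{a<P}(-1)^a\binom Pa e^{(P)}v=\partial_Qv$. So the invariants are isomorphic to
$M$ as a $\partial_Q$-module. The last claim uses \eqref{eq:cube}.

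(ii) This holds because $\partial_Q$ raises weights by $2Q/p$.

(iii) The linear combinations of the $\partial_S$ that do not act freely form a closed
cone, stable under the torus. The $\partial_S$ have distinct weights, so if this cone
is non-zero it contains some $\partial_S$. Hence it is zero, and the module is
$U_Q$-free by Dade's lemma \cite[\S5.8]{Benson}. By conjugation the same holds for the
opposite root subgroup. By \cite{CPS}, a finite-dimensional $G$-module that is
injective for the $s$th Frobenius kernel of each root subgroup is $G_s$-injective.
\end{proof}

For $Q>1$ define a linear functional $\tau_Q$ on $\C[y]$ by
\[ \tau_Q(y^a)=[V_{Q/p}\otimes E^{\otimes a}:V_{Q/p}]. \]
If $T$ is a tilting module with character $[Q/p]\,g$ then $[T:V_{Q/p}]=\tau_Q(g)$.

\begin{lemma}\label{lem:tau}
Let $Q>1$.
\begin{enumerate}[\upshape(i)]
\item If $j\ge Q-1$ then $T(j)$ is a summand of $V_Q\otimes E^{\otimes(j-Q+1)}$, and
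so is $U_Q$-free. Any tilting module with character divisible by $[Q]$ is $U_Q$-free.
\item The characters of the $T(j)$ for $Q/p-1\le j<Q-1$ are linearly independent
as functions on $\Omega_Q$.
\item We have $\tau_Q(gh)=0$ for all $h\in\C[y]$ if and only if $\phi_Q$ divides $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows by considering highest weights. Since $\ch T(j)$ has degree
$j$ in $y$, the $\ch T(j)$ for $j\ge Q-1$ form a basis of the ideal generated by
$[Q]$. This proves (i). The characters in (ii) are $[Q/p]$ times polynomials of
distinct degrees less than $\deg\phi_Q$, which proves (ii).

The $g$ in (iii) form an ideal. It is proper because $\tau_Q(1)=1$. It contains
$\phi_Q$ because the $U_Q$-free module $V_Q\otimes E^{\otimes a}$ has no summand
$V_{Q/p}$. It is stable under Galois automorphisms, and under $y\mapsto-y$ because
$\tau_Q(y^a)=0$ for odd $a$. These operations permute the zeros of $\phi_Q$
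transitively, so the ideal is generated by $\phi_Q$.
\end{proof}

\subsection{Definition of the Lucas characters}
Let $A$ be the Green ring of $G$ over $\C$; it has the indecomposable modules as a
basis. Let $\Pi$ be the polynomial ring over $\C$ in symbols $w(m,d)$ for $m,d\in\N$,
and set $w(m,0)=w(0,d)=1$. Let $f\mapsto\langle f\rangle$ be the homomorphism
$\Pi\to A$ sending $w(m,d)$ to $W(m,d)$. Let $\Pi_R$ be the subring generated by the
$w(m,d)$ with $m,d<R$.

\begin{definition}
A \emph{chain} is a sequence $\bQ=(Q_0,\dots,Q_k)$ as in Theorem~\ref{thm:main}(i).
A \emph{Lucas character} with chain $\bQ$ is a homomorphism $\Pi\to\C$ sending
$w(m,d)$ to the right-hand side of \eqref{eq:Lucas}. It has \emph{height $R$} if
$Q_k<R$ and $q_k\in\Omega_{R/Q_k}$. In this case we set $Q_{k+1}=R$, and
$b_i=Q_{i+1}/Q_i$ for $0\le i\le k$. An element of $\Pi_R$ is \emph{$R$-null} if
all Lucas characters of height $R$ vanish on it.
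\end{definition}

To prove Theorem~\ref{thm:main} we show that $\langle f\rangle=0$ if and only if all
Lucas characters vanish on $f$.

\begin{example}\leavevmode
\begin{enumerate}[(a)]
\item Over $\C$ we have $W(2,2)\cong W(1,4)\oplus\F$. For the chain $(1,2)$ the two
sides have values $q_1+q_1^{-1}$ and $t_{01}^2+1$. For the chain $(1,3)$ they have
values $0$ and $\pm t_{01}+1$. So the isomorphism holds precisely when $p\ge5$.
\item Both sides of \eqref{eq:trinomial} have value $0$ unless the digit vectors
$\mbf a,\mbf b,\mbf c$ add without carrying. In that case the exponents of the
$t_{ij}$ agree because
$\mbf a\wedge\mbf b+(\mbf a+\mbf b)\wedge\mbf c
=\mbf a\wedge(\mbf b+\mbf c)+\mbf b\wedge\mbf c$.
\item If $p=5$ then $6$ and $12$ have digit vectors $(1,1)$ and $(2,2)$. Hence
$W(6,12)=\bigwedge^6\Sym^{17}E$ is self-dual, although $\Sym^{17}E$ is not.
\end{enumerate}
\end{example}

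\section{The module $W(Qm,Qd)$ contracts to $W(m,d)$}\label{sec:contraction}

\subsection{Tensoring with a Steinberg module}
In this subsection $R=p^{r+1}$ and $\St=V_{p^r}$. The case $m=1$ of the next lemma is
familiar from \cite{BEO}; for a related result on exterior powers of simple tilting
modules see \cite[Theorem~3.1.1]{Coulembier}.

\begin{lemma}\label{lem:St}\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $M$ is a tensor product of modules $W(m,d)$ with $m+d\le R$ then
$M\otimes\St$ is tilting.
\item If $m+d<R$ then the natural surjection
$E^{\otimes m(m+d-1)}\to V_{m+d}^{\otimes m}\to W(m,d)$ splits after tensoring
with $\St$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the class of modules $M$ such that $M\otimes\St$ has a Weyl
filtration. By \eqref{eq:cube} it is closed under tensor products. If $n\le R$ then
each composition factor of $V_n$ has the form $\bigotimes_{i=0}^rV_{a_i}^{[i]}$ with
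$1\le a_i\le p$. Its tensor product with $\St$ is tilting, by induction on $r$, since
$V_{a_0}\otimes V_p\otimes T^{[1]}$ is tilting whenever $T$ is. So $V_n\otimes\St$ is
tilting.

We show that $W(m,d)\in\mathcal D$ for $m+d\le R$ by induction on $m$ and then $d$.
The cases $m\le1$ and $d=0$ are clear. Suppose that $m\ge2$ and $m+d+1\le R$. By
induction the middle and right terms of \eqref{eq:MW} are in $\mathcal D$, and hence
so is $V_{m-1}\otimes W(m,d+1)$. Since $\phi_R$ does not divide $[m-1]$,
Lemma~\ref{lem:tau}(iii) shows that $\St$ is a summand of
$\St\otimes V_{m-1}\otimes E^{\otimes a}$ for some $a$. Therefore
$W(m,d+1)\in\mathcal D$. As $W(m,d)^*\cong W(d,m)$, part (i) follows.

The surjection in (ii) is built by composition and tensor product from identity maps
and the multiplication maps $V_n\otimes E\to V_{n+1}$ and
$\bigwedge^{i-1}V_n\otimes V_n\to\bigwedge^iV_n$ with $n<R$. Their kernels are
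$V_{n-1}$ and, by \eqref{eq:MW}, $V_{i-1}\otimes\bigwedge^iV_{n+1}$. By (i), tensoring
with $\St$ gives short exact sequences of tilting modules, and these split.
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that $M\otimes\St$ is tilting and that $M$ is $Q$-acyclic for all $1<Q<R$.
Then $M$ is a direct sum of modules $T(j)$ with $j\ge R/p-1$.
\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Let $\mathcal X$ be the class of modules
$L(\mu)\otimes T^{[r]}$ with $0\le\mu<p^r$ and $T$ tilting. By
Lemma~\ref{lem:acyclic}(iii), $M$ is $G_r$-injective, so
\[ \Ext^i_G(L(\mu)\otimes T^{[r]},M)\cong\Ext^i_G(T,N_\mu),
\quad\text{where }N_\mu^{[r]}=\Hom_{G_r}(L(\mu),M). \]
Each of the finitely many $N_\mu$ has a finite resolution by modules with good
filtrations. Hence $\Ext_G^i(-,M)$ vanishes on all of $\mathcal X$ for large $i$.

Since $V_{n-1}$ embeds in $V_n\otimes E$, the submodule $L(\mu)$ of $V_{\mu+1}$ embeds
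in $\St\otimes E^{\otimes a}$, where $a=p^r-1-\mu$. The latter module has weights less
than $2p^r$, so its composition factors have the form $L(\nu)$ or
$L(\nu)\otimes E^{[r]}$ with $\nu<p^r$. Thus each $X\in\mathcal X$ embeds in a tilting
module $I=\St\otimes T^{[r]}\otimes E^{\otimes a}$ such that $I/X$ is filtered by
members of $\mathcal X$. By \eqref{eq:cube}, $\Ext^i_G(I,M)$ is a summand of
$\Ext_G^i(I\otimes\St,M\otimes\St)$, which is zero for $i>0$. So for $i>0$,
$\Ext^i_G(X,M)$ embeds in $\Ext^{i+1}_G(I/X,M)$. By descending induction,
$\Ext^i_G(X,M)=0$ for all $i>0$ and $X\in\mathcal X$.

It follows that $\Ext^{>0}_G(\Delta(j),M)=0$ for $j<p^r$. If $j\ge p^r$ then
$\Ext_G^{>0}(T(j),M)=0$ by Lemma~\ref{lem:tau}(i), and $T(j)/\Delta(j)$ is filtered by
Weyl modules of smaller highest weight. So the vanishing holds for all $j$ by
induction, and $M$ has a good filtration. The same applies to $M^*$, so $M$ is
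tilting. Each summand $T(j)$ has character divisible by $[p^r]$, so $j\ge p^r-1$.
\end{proof}

\subsection{Restriction to $U_Q$}
Let $Q=p^s>1$. The $j$th \emph{block} of monomials is $x^{Qj},\dots,x^{Qj+Q-1}$.

\begin{lemma}\label{lem:restrict}
Write $m=m_0+Qm_1$ and $d=d_0+Qd_1$ with $0\le m_0,d_0<Q$. If $(m,d)$ carries at $Q$
then $W(m,d)$ is $Q$-acyclic. Otherwise its restriction to $U_Q$ is the direct sum of
$\binom{m_1+d_1}{m_1}$ copies of $W(m_0,d_0)$ and a $Q$-acyclic module, each spanned
by wedges of monomials.
\end{lemma}

\begin{proof}
If $0<a<Q$ then $\bigwedge^aV_Q\otimes V_{Q/p}$ is tilting by Lemma~\ref{lem:St}(i),
and its character is divisible by $[Q]$. So $\bigwedge^aV_Q$ is $Q$-acyclic, by
Lemmas~\ref{lem:tau}(i) and~\ref{lem:acyclic}(i).

Since $U_Q$ fixes $x^Q$, the $U_Q$-module $V_{m+d}$ is the direct sum of copies of
$V_Q$, one for each complete block, and one copy of $V_n$, where $n=(m+d)\bmod Q$.
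Expand $\bigwedge^m$ of this sum. The terms that use a proper non-empty part of some
complete block are $Q$-acyclic. Each other term is $\bigwedge^aV_n$ with $a\le n$ and
$a\equiv m\pmod Q$, so $a=m_0$. If there is a carry then $n<m_0$ and there is no such
term. Otherwise $n=m_0+d_0$, and we choose $m_1$ of the $m_1+d_1$ complete blocks.
\end{proof}

\subsubsection*{Multiplicity spaces}
Let $T=T(j)$ and $T'=T(j')$ with $j,j'<Q-1$. These modules are not $Q$-acyclic: use
Lemma~\ref{lem:tau}(ii), or for $j<Q/p$ the fact that $\partial_Q$ acts as zero. The
$e^{(a)}$ with $a\ge Q$ annihilate them. So $\Hom_{U_Q}(T,T')=\Hom_U(T,T')$, which is
the direct sum of $\Hom_G(T,T')$ and spaces of positive weight. It follows that
$\End_{U_Q}(T)$ is local, and that $T\not\cong T'$ over $U_Q$ if $j\ne j'$.

For a $B$-module $M$, let $F_T(M)$ be the quotient of $\Hom_{U_Q}(T,M)$ by the
subspace of maps that are not split injections. As $B$ normalises $U_Q$, this defines
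an additive functor on $B$-modules. The dimension of $F_T(M)$ is the multiplicity of
$T$ as a $U_Q$-summand of $M$, so $F_T$ vanishes on $Q$-acyclic modules. We write
$F=F_{T(0)}$.

Call a $B$-module \emph{$Q$-flat} if over $U_Q$ it is the direct sum of a module with
trivial action and a $Q$-acyclic module. If $N$ and $N'$ are $Q$-flat and $L$ is
tilting, then $N\otimes N'$ is $Q$-flat and
\begin{equation}\label{eq:flat}
F(N)\otimes F(N')\cong F(N\otimes N'),\qquad F_T(L\otimes N)\cong F(N)^{\oplus[L:T]}
\end{equation}
as $B$-modules. Indeed the first map is induced by the tensor product of invariants.
For the second we may take $L$ indecomposable. If $L\not\cong T$ then both sides are
zero, and if $L=T$ we send $v\in N^{U_Q}$ to the map $z\mapsto z\otimes v$. These maps
are $B$-equivariant, and the decompositions over $U_Q$ show that they are bijective.

Write $\F_\sigma$ for the one-dimensional $B$-module of weight $\sigma$. If $a<Q$ and
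$Q\mid n$ then, by the proof of Lemma~\ref{lem:restrict}, $W(a,n)$ and $W(n,a)$ are
$Q$-flat. Their trivial parts are spanned by a lowest and a highest weight vector,
respectively. So
\begin{equation}\label{eq:units}
F\bigl(W(a,n)\bigr)\cong\F_{-an},\qquad F\bigl(W(n,a)\bigr)\cong\F_{an}.
\end{equation}

\subsection{The contraction functor}
The module $W(Qm,Qd)$ is also $Q$-flat. Its trivial part has as a basis the
\emph{block wedges} $\beta_{j_1}\wedge\dots\wedge\beta_{j_m}$ for
$0\le j_1<\dots<j_m<m+d$, where $\beta_j=x^{Qj}\wedge\dots\wedge x^{Qj+Q-1}$. The
weight of $\beta_j$ is $Q^2(m+d-1-2j)$. Translation by $c$ sends $\beta_j$ to
\[ \bigwedge_{i=0}^{Q-1}(x^Q+c^Q)^j(x+c)^i=\bigwedge_{i=0}^{Q-1}(x^Q+c^Q)^jx^i, \]
in which $\beta_l$ has coefficient
$\bigl(\binom jlc^{Q(j-l)}\bigr)^Q=\binom jlc^{Q^2(j-l)}$. So $\beta_j\mapsto x^j$
identifies $F(\bigwedge^QV_{Q(m+d)})$ with $V_{m+d}^{[2s]}$. Applying $F$ to exterior
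multiplication, we obtain an isomorphism of $B$-modules
\[ F\bigl(W(Qm,Qd)\bigr)\cong W(m,d)^{[2s]} \]
sending block wedges to the corresponding wedges of monomials.

\begin{definition}
Let $\W_Q$ be the category of direct summands of finite direct sums of tensor products
of the $W(Qm,Qd)$. The \emph{contraction} $\kappa_Q:\W_Q\to\W_1$ is the functor defined
by $F(N)=(\kappa_QN)^{[2s]}$. We let $\kappa_1$ be the identity.
\end{definition}

This is well-defined by \eqref{eq:flat} and because $B$-homomorphisms between
$G$-modules are $G$-homomorphisms. Concretely, $\kappa_Q$ sends a map between tensor
products of the $W(Qm,Qd)$ to its submatrix indexed by tensor products of block
wedges. This description shows that $\kappa_Q$ respects tensor products, permutations
of tensor factors and exterior multiplication. It therefore respects duals, which are
given by exterior multiplication into the top degree. It also shows that
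$\kappa_{PQ}=\kappa_Q\kappa_P$ on $\W_{PQ}$. Finally, for $Q>1$, each $N\in\W_Q$ is
$Q$-flat, so $\kappa_QN=0$ if and only if $N$ is $Q$-acyclic.

\subsubsection*{Lifting tilting summands}
We do not know whether contraction is a full functor. The following statement
suffices.

\begin{proposition}\label{prop:lift}
For each $P$ and $j\ge0$ there is an indecomposable $T_P(j)\in\W_P$ with
$\kappa_PT_P(j)\cong T(j)$ and with the following property. Let $R>1$ and let $M$ be a
tensor product of modules $W(Pm,Pd)$, each with $m+d<R$ or $m=d=1$. If $Z$ is an
indecomposable summand of $M$, and $T(j)$ is a summand of $\kappa_PZ$ with
$j\ge R/p-1$, then $Z\cong T_P(j)$.
\end{proposition}

\begin{proof}
Let $Y=W(P,P)$, so that $\kappa_PY=E$. By the first fundamental theorem \cite{DP}, the
$G$-maps between tensor powers of $E$ are generated by place permutations, the form
$E\otimes E\to\bigwedge^2E=\F$ and its dual. All of these lift through $\kappa_P$ to
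maps between tensor powers of $Y$. In particular
$\End_G(Y^{\otimes j})\to\End_G(E^{\otimes j})$ is surjective. Lift a primitive
idempotent with image $T(j)$ to a primitive idempotent, and let $T_P(j)$ be its image.
Then all maps in either direction between $T(j)$ and $E^{\otimes a}$ lift to maps
between $T_P(j)$ and $Y^{\otimes a}$.

By \eqref{eq:Hermite}, $\bigoplus_dW(P,d)$ is the polynomial algebra on $\Sym_PE$. Its
multiplication $Y^{\otimes n}\to W(P,Pn)$ is non-zero on the highest weight spaces.
These are spanned by (products of) block wedges, so the contraction is a non-zero
element of the one-dimensional space $\Hom_G(E^{\otimes n},V_{n+1})$. Hence the
multiplication $E^{\otimes n}\to V_{n+1}$ lifts, and so does the surjection in
Lemma~\ref{lem:St}(ii).

Tensor these surjections, using the identity for the factors with $m=d=1$. We obtain
a surjection $\pi:E^{\otimes a}\to\kappa_PM$ that lifts, and that splits after
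tensoring with $V_{R/p}$. By Lemma~\ref{lem:tau}(i), $T(j)$ is a summand of a module
$V_{R/p}\otimes X$, so by adjunction every map $T(j)\to\kappa_PM$ factors through
$\pi$. It therefore lifts to a map $T_P(j)\to M$. Dually, using the corresponding
surjection for $M^*$, every map $\kappa_PM\to T(j)$ lifts. Hence there are maps
$T_P(j)\to Z\to T_P(j)$ whose composite contracts to the identity. This composite is
not nilpotent, so it is an automorphism, and $Z\cong T_P(j)$.
\end{proof}

\section{The Lucas characters form a complete invariant}\label{sec:proof}

\subsection{The conditions are sufficient}
The induction requires us to work in all the categories $\W_P$ at once. Let
$A_P\subseteq A$ be the subring spanned by the indecomposable modules in $\W_P$, and
let $f\mapsto\langle f\rangle_P$ be the homomorphism $\Pi\to A_P$ sending $w(m,d)$ to
$W(Pm,Pd)$. For $Q,R>1$ we define two ideals of $A_P$.
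\begin{itemize}
\item $J(P,Q)$ is spanned by the indecomposables $Z$ such that $\kappa_PZ$ is
$Q$-acyclic.
\item $K(P,R)$ is spanned by the indecomposables $Z$ such that either $\kappa_PZ=0$,
or $Z$ is a summand of $W(Pm,Pd)\otimes M$ with $M\in\W_P$ and $m,d<R\le m+d$.
\end{itemize}
By Lemma~\ref{lem:restrict} and the relation $\kappa_{PQ}=\kappa_Q\kappa_P$, we have
\begin{equation}\label{eq:ideals}
K(P,Q)\subseteq J(P,Q),\qquad K(PQ,R/Q)\subseteq J(P,Q)+K(P,R)\quad(Q<R).
\end{equation}
For $S>1$ let $c_S=w(S/p,\,S-S/p)$.

\begin{lemma}\label{lem:relations}
Let $Q>1$. Let $a,m_0,d_0<Q$ and let $n,m',d'$ be multiples of $Q$. After applying
$\langle-\rangle_P$, the following relations hold modulo $J(P,Q)$.
\begin{enumerate}[\upshape(i)]
\item $w(m_0+m',d_0+d')=w(m_0,d_0)\,w(m_0,d')\,w(m',d_0)\,w(m',d')$.
\item $1=w(a,n)\,w(n,a)$.
\item $w(a,n)=\prod_{i,j}w(p^i,p^j)^{\alpha_i\nu_j}$, where the $\alpha_i$ and $\nu_j$
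are the base $p$ digits of $a$ and $n$.
\item $c_S\,w(S,n)=c_S\,w(S/p,n)^p$ if $1<S<Q$, and $c_S\,w(a,S)=c_S\,w(a,S/p)^p$ if
$S>Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comultiplication followed by multiplication acts on $\Sym^{u+v}X$ as the scalar
$\binom{u+v}{u}$. So by \eqref{eq:Hermite}, if $u$ and $v$ add without carries in base
$p$ then $W(m,u+v)$ is a summand of $W(m,u)\otimes W(m,v)$. Dually the same holds in
the first argument. Also $\F$ is a summand of $X\otimes X^*$ when $p\nmid\dim X$.
Multiplying by $P$ creates no carries, so in each of (i)--(iii) the module on the left
is a summand of the module on the right. By Lemma~\ref{lem:restrict}, the contractions
of the two sides are isomorphic over $U_Q$ up to $Q$-acyclic summands. By the
Krull--Schmidt theorem the complement has $Q$-acyclic contraction.

For (iv), put $u=S/p$ and $v=S-u$. If $S<Q$ then \eqref{eq:trinomial}, (i) and (iii)
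give
\[ c_S\,w(S,n)=w(u,v+n)\,w(v,n)=c_S\,w(u,n)\,w(v,n)=c_S\,w(u,n)^p. \]
If $S>Q$ they give
\[ c_S\,w(a,S)=w(a,u)\,w(a+u,v)=c_S\,w(a,u)\,w(a,v)=c_S\,w(a,u)^p.\qedhere \]
\end{proof}

\subsubsection*{Separating the chains}
Fix $R>1$. Let $\chi$ be a Lucas character of height $R$ and let $1<S<R$. If
$Q_i<S\le Q_{i+1}$ then $\chi(c_S)=\qbinom{S/Q_i}{S/pQ_i}_{q_i}$. This is zero if and
only if $S=Q_{i+1}$, and it takes finitely many values as $\chi$ varies. So there is a
polynomial $\epsilon_S$ in $c_S$, without constant term, such that for all $\chi$ of
height $R$,
\begin{equation}\label{eq:epsilon}
\chi(\epsilon_S)=\begin{cases}0&\text{if $S$ is in the chain of $\chi$,}\\
1&\text{otherwise.}\end{cases}
\end{equation}
For a chain $\bQ$ with $Q_k<R$, let
\[ \Lambda_\bQ=\C\bigl[y_0,\dots,y_k,\ t_{ij}^{\pm1}\ (i<j)\bigr]\big/
\bigl(\phi_{b_0}(y_0),\dots,\phi_{b_k}(y_k)\bigr). \]
Let $\gamma_{m,d}(y)=\ch W(m,d)$. With $y_i=q_i+q_i^{-1}$, formula \eqref{eq:Lucas}
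defines a homomorphism $\theta_\bQ:\Pi_R\to\Lambda_\bQ$. The ring $\Lambda_\bQ$ is a
finite product of Laurent polynomial rings. So $\theta_\bQ(f)=0$ if and only if all
Lucas characters with chain $\bQ$ and height $R$ vanish on $f$. We write
$u_{ij}=w(Q_i,Q_j)$ for $0\le i,j\le k$. Thus $\theta_\bQ(u_{ii})=y_i$, and for $i<j$
we have $\theta_\bQ(u_{ij})=t_{ij}$ and $\theta_\bQ(u_{ji})=t_{ij}^{-1}$.

\begin{proposition}\label{prop:sufficient}
If $f\in\Pi_R$ is $R$-null then $\langle f\rangle_P\in K(P,R)$ for every $P$.
\end{proposition}

\begin{proof}
We work by induction on $R$. When $R=p$ the first step is empty.

\emph{Step 1: if $1<Q<R$ then $\langle f\rangle_P\in J(P,Q)+K(P,R)$.}
Let $D$ be the quotient of $A_P$ by this ideal; we map $\Pi_R$ to $D$ by
$\langle-\rangle_P$. Let $\Pi^-=\Pi_Q$, and let $\Pi^+\cong\Pi_{R/Q}$ be generated by
the $w(Qm,Qd)$ with $m,d<R/Q$. Consider the Lucas characters of height $R$ whose chain
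contains $Q$. Their restrictions to $\Pi^-$ and $\Pi^+$ are all the Lucas characters of
heights $Q$ and $R/Q$, respectively. By induction and \eqref{eq:ideals},
\begin{enumerate}[$(*)$]
\item an element of $\Pi^-$ or of $\Pi^+$ on which all these characters vanish is zero
in $D$.
\end{enumerate}

For a chain $\bQ$ containing $Q$, with $Q_k<R$, put
$\epsilon_\bQ=\prod_{S\in\bQ}(1-\epsilon_S)\prod_{S\notin\bQ}\epsilon_S$, where the
products are over $1<S<R$ with $S\ne Q$. These elements sum to $1$, so it suffices to
show that $\epsilon_\bQ f=0$ in $D$. Let $D_\bQ$ be the quotient of $D$ by the
annihilator of $\epsilon_\bQ$. We claim that in $D_\bQ$, for all $m,d<R$,
\begin{equation}\label{eq:normal}
\begin{gathered}
\phi_{b_i}(u_{ii})=0,\qquad u_{ij}u_{ji}=1\quad(i\ne j),\\
w(m,d)=\prod_i\gamma_{m_i,d_i}(u_{ii})\prod_{i\ne j}u_{ij}^{\,m_id_j}.
\end{gathered}
\end{equation}
Factorise $\epsilon_\bQ=\epsilon^-\epsilon^+$ according to whether $S<Q$ or $S>Q$, so
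that $\epsilon^\pm\in\Pi^\pm$. If both sides of one of the relations lie in $\Pi^\pm$,
then by \eqref{eq:epsilon} we may apply $(*)$ to $\epsilon^\pm$ times their difference.
This proves the first relation, the second when $Q_i,Q_j<Q$ or $Q_i,Q_j\ge Q$, and the
third when $w(m,d)\in\Pi^\pm$. The remaining cases of the second relation are
Lemma~\ref{lem:relations}(ii).

If $S\notin\bQ$ then $c_S$ divides $\epsilon_\bQ$, so the relations in
Lemma~\ref{lem:relations}(iv) hold in $D_\bQ$ with $c_S$ omitted. Hence if
$Q_i\le S<Q_{i+1}\le Q\le Q_j\le S'<Q_{j+1}$ then $w(S,S')=u_{ij}^{SS'/Q_iQ_j}$.
Lemma~\ref{lem:relations}(iii) now gives the third relation for $w(a,n)$ when $a<Q$
and $Q\mid n$. Part (ii) gives it for $w(n,a)$, and then part (i) gives it in general.

By \eqref{eq:normal}, the map $\Pi_R\to D_\bQ$ factors through $\theta_\bQ$. Since
$\theta_\bQ(f)=0$, this completes the first step.

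\emph{Step 2.} Let $Z$ be an indecomposable module, not in $K(P,R)$, with non-zero
coefficient in $\langle f\rangle_P$. Then $\kappa_PZ\ne0$, and $Z$ is a summand of a
tensor product of modules $W(Pm,Pd)$, all with $m+d<R$. Since the ideals in Step~1
are spanned by indecomposable modules, $\kappa_PZ$ is $Q$-acyclic for all $1<Q<R$. By
Lemmas~\ref{lem:St}(i) and~\ref{lem:criterion}, $\kappa_PZ$ has a summand $T(j)$ with
$j\ge R/p-1$. So $Z\cong T_P(j)$ by Proposition~\ref{prop:lift}. If $j\ge R-1$ then the
same proposition, with $pR$ in place of $R$, shows that $T_P(j)$ is a summand of
\[ W(P,P(R-1))\otimes W(P,P)^{\otimes(j-R+1)}, \]
and so lies in $K(P,R)$. Therefore, for some $z_j\in\C$,
\[ \langle f\rangle_P\equiv\sum_{R/p-1\le j<R-1}z_j\,T_P(j)\pmod{K(P,R)}. \]
Contract, and evaluate characters at $q\in\Omega_R$. This annihilates $K(P,R)$, by
\eqref{eq:ideals}. On the left-hand side it gives the value at $f$ of a Lucas character
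with chain $(1)$ and height $R$, which is zero. By Lemma~\ref{lem:tau}(ii), all the
$z_j$ are zero.
\end{proof}

Now suppose that all Lucas characters vanish on $f\in\Pi$. By
Proposition~\ref{prop:sufficient} with $P=1$, and \eqref{eq:ideals}, each indecomposable
module occurring in $\langle f\rangle$ is $R$-acyclic for all large $R$. But
$\partial_R$ acts as zero on any given module when $R$ is large. Hence
$\langle f\rangle=0$. This proves the `if' direction of Theorem~\ref{thm:main}.

\subsection{The conditions are necessary}
Fix a chain $\bQ$ and $R=Q_{k+1}>Q_k$. We recover $\theta_\bQ$ from the multiplicities
of a single indecomposable module. Let $\mathcal S$ be the set of $S\notin\bQ$ with
$1<S<R$, and let
\[ C=C_0\otimes\dots\otimes C_k,\qquad C_i=W(Q_i,\,Q_{i+1}/p-Q_i). \]
Then $\kappa_{Q_i}C_i=V_{b_i/p}$. By Lemma~\ref{lem:restrict}, $C$ is $S$-acyclic for
all $S\in\mathcal S$. By Kummer's theorem on carries, $p^{|\mathcal S|}$ is the exact
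power of $p$ dividing $\dim C$. So $C$ has an indecomposable summand $Z$ with
$p^{|\mathcal S|+1}\nmid\dim Z$. We call such a summand \emph{principal}. The $\phi_S$
are coprime, monic, and take the value $p$ at $q=1$. Hence, by
Lemma~\ref{lem:acyclic}(ii), a principal summand is not $Q_l$-acyclic for any
$1\le l\le k+1$.

\begin{lemma}\label{lem:principal}
Let $Z$ be a principal summand of $C$, let $a_{ij}\in\N_0$ for $0\le i,j\le k$, and
let $M=C\otimes\bigotimes_{i,j}W(Q_i,Q_j)^{\otimes a_{ij}}$.
\begin{enumerate}[\upshape(i)]
\item If $[M:Z]\neq0$ then $a_{ij}=a_{ji}$ for all $i$ and $j$.
\item We have $[M:Z]\le\prod_i\tau_{b_i}(y^{a_{ii}})$, with equality if $a_{ij}=0$
whenever $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and the inequality by induction on $k$. If $k=0$ then $Z=C=V_{R/p}$ and
there is nothing to prove. Let $k\ge1$ and suppose that $[M:Z]\ne0$.

\emph{Weights.} Let $1\le l\le k$ and $Q=Q_l$. Write
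$M\otimes V_{Q/p}=L\otimes N$, where $L$ is the product of $V_{Q/p}$, the $C_i$ with
$i<l$, and the factors $W(Q_i,Q_j)$ with $i,j<l$. Then $L$ is tilting by
Lemma~\ref{lem:St}(i), and $N$ is $Q$-flat. By \eqref{eq:flat} and \eqref{eq:units},
each $F_T(L\otimes N)$ is the tensor product of a $G$-module with $\F_{\sigma_l}$,
where
\[ \sigma_l=\sum_{i<l\le j}(a_{ji}-a_{ij})Q_iQ_j. \]
The summand $Z\otimes V_{Q/p}$ of $L\otimes N$ is not $Q$-acyclic, so
$F_T(Z\otimes V_{Q/p})\ne0$ for some $T$. A $B$-summand of a $G$-module is a
$G$-module, so the weights of $F_T(Z\otimes V_{Q/p})$ are symmetric about $\sigma_l$.
The same argument with $M=C$ shows that they are symmetric about $0$. Hence
$\sigma_l=0$ for $1\le l\le k$.

\emph{Shortening the chain.} Now take $Q=Q_1=p^s$ and $T=C_0=V_{Q/p}$. Let
$\mathcal S'$, $C'$ and $M'$ be defined using the chain $(Q_1/Q,\dots,Q_k/Q)$, the
height $R/Q$ and the $a_{ij}$ with $i,j\ge1$. Since $\sigma_1=0$, \eqref{eq:flat} gives
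\[ F_T(C)\cong C'^{[2s]},\qquad
F_T(M)\cong\bigl(M'^{[2s]}\bigr)^{\oplus\tau_{Q}(y^{a_{00}})}. \]
So $F_T(Z)\cong Z_1^{[2s]}$ for a summand $Z_1$ of $C'$.

We claim that $Z_1$ contains a principal summand of $C'$. As a $U_Q$-module graded by
weights, $C$ is a direct sum of shifts of $T$ and a $Q$-acyclic module. So is $Z$, and
the shifts for $Z$ are the weights of $F_T(Z)$. Choose $\zeta\in\Omega_Q$ of $p$-power
order; then $\zeta^{Q^2}=1$. It follows that $\ch Z$ and $[Q/p]\dim Z_1$ agree at
$q=\zeta$. On the other hand $\ch Z=h\prod_{S\in\mathcal S}\phi_S$, where
$h\in\Z[q^{\pm1}]$ and $p\nmid h(1)$. The factors with $S<Q$ multiply to $[Q/p]$, and
each of the $|\mathcal S'|$ others has value $\pm p$ at $q=\zeta$. Hence
\[ \dim Z_1=\pm p^{|\mathcal S'|}h(\zeta). \]
Thus $h(\zeta)$ is a rational algebraic integer, congruent to $h(1)$ modulo $1-\zeta$.
It is therefore an integer prime to $p$, and the claim follows.

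Let $Z'$ be this principal summand. Applying $F_T$ gives
$[M:Z]\le\tau_Q(y^{a_{00}})[M':Z']$. By induction the inequality in (ii) holds, and
$a_{ij}=a_{ji}$ for $i,j\ge1$. The equations $\sigma_l=0$ now read
$\sum_{j\ge l}(a_{j0}-a_{0j})Q_j=0$ for $1\le l\le k$. This proves (i).

\emph{Equality.} Let $X_i=T_{Q_i}(b_i/p-1)$. By Proposition~\ref{prop:lift} with
$P=Q_i$ and $b_i$ in place of $R$,
\[ [C_i\otimes W(Q_i,Q_i)^{\otimes a}:X_i]=\tau_{b_i}(y^a). \]
In particular $C_0=X_0$, and for $i\ge1$ the module $C_i$ is the direct sum of $X_i$
and a $Q_i$-acyclic module. Since $Z$ is not $Q_i$-acyclic, it is a summand of
$X_0\otimes\dots\otimes X_k$. This gives the reverse inequality in the stated case.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $f\in\Pi_R$ and $\langle f\rangle=0$ then $\theta_\bQ(f)=0$.
\end{proposition}

\begin{proof}
Write $\theta_\bQ(f)=\sum_\alpha g_\alpha(y_0,\dots,y_k)\,t^\alpha$, where the
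$t^\alpha$ are distinct Laurent monomials and the $g_\alpha$ are polynomials. Define
$g\in\Pi_R$ by replacing $y_i$, $t_{ij}$ and $t_{ij}^{-1}$ with $u_{ii}$, $u_{ij}$ and
$u_{ji}$. Let $c=\prod_iw(Q_i,Q_{i+1}/p-Q_i)$, so that $\langle c\rangle=C$. The element
\[ c\,(f-g)\prod_{l=1}^k(1-\epsilon_{Q_l}) \]
is $R$-null. Indeed, a Lucas character of height $R$ vanishes on $c$ if its chain meets
$\mathcal S$, on the product if its chain omits some $Q_l$, and on $f-g$ if its chain is
$\bQ$.

Let $I$ be the ideal of $A$ spanned by the indecomposable modules that are
$Q_l$-acyclic for some $1\le l\le k+1$. It contains $K(1,R)$ and each
$\langle\epsilon_{Q_l}\rangle$. By Proposition~\ref{prop:sufficient},
$\langle cg\rangle\in I$. Moreover $\langle u_{ij}u_{ji}\rangle\equiv1$ modulo $I$ for
$i\ne j$, by Lemma~\ref{lem:relations}(ii).

Fix $\alpha$ and a polynomial $h(y_0,\dots,y_k)$. Multiply $cg$ by the element of
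$\Pi_R$ corresponding to $h\,t^{-\alpha}$, and take the coefficient of a principal
summand $Z$ in its image in $A$. This coefficient vanishes on $I$, so
Lemma~\ref{lem:principal} gives
\[ (\tau_{b_0}\otimes\dots\otimes\tau_{b_k})(g_\alpha h)=0. \]
By Lemma~\ref{lem:tau}(iii), $\tau_{b_i}$ defines a non-degenerate bilinear form on
$\C[y_i]/(\phi_{b_i})$. The tensor product of these forms is non-degenerate, so
$g_\alpha=0$ in $\Lambda_\bQ$.
\end{proof}

Suppose that $\langle f\rangle=0$. Fix a chain and all the parameters in
\eqref{eq:Lucas} except $q_k$. The value of $f$ is a Laurent polynomial in $q_k$. By
Proposition~\ref{prop:necessary} it vanishes on $\Omega_{R/Q_k}$ for all large $R$, and
so it is zero. This finishes the proof of Theorem~\ref{thm:main}.

\section{Final remarks}

We specialise Theorem~\ref{thm:main} to tensor products, apply it to three classical
identities, and end with a conjecture. Unless we say otherwise, $\F$ is infinite of
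characteristic $p$.

Let $M=\bigotimes_\alpha W(m^\alpha,d^\alpha)$. Say that $Q$ is \emph{free} for $M$ if
no pair $(m^\alpha,d^\alpha)$ carries at $Q$. This depends only on $\ch M$, and holds
for all large $Q$. List the free powers as $1=Q_0<Q_1<\cdots$, and write
$\mbf m=(m_0,m_1,\dots)$ for the digit vector of $m$ with respect to this list. Define
\[ \omega(M)=\sum_\alpha\mbf m^\alpha\wedge\mbf d^\alpha
\ \in\ \textstyle\bigwedge^2\bigl(\bigoplus_{i\ge0}\Z\bigr). \]

\begin{corollary}\label{cor:products}
Two tensor products $M$ and $N$ of modules $W(m,d)$ are isomorphic if and only if
$\ch M=\ch N$ and $\omega(M)=\omega(N)$.
\end{corollary}

\begin{proof}
Assume that $\ch M=\ch N$. A Lucas character vanishes on both modules if its chain
contains a power that is not free. So take a chain of free powers; the digits of
$m^\alpha+d^\alpha$ are then $m_i^\alpha+d_i^\alpha$.

For $n\ge1$ let $\nu(n)$ be the number of $\alpha$ with $m^\alpha+d^\alpha=n$, minus the
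number of occurrences of $n$ among the $m^\alpha$ and $d^\alpha$. Then
$\ch M=\prod_n([n]!)^{\nu(n)}$. By unique factorisation into cyclotomic polynomials,
$\ch M$ determines $\nu(n)$ for $n\ge2$, and $\sum_nn\nu(n)=0$ then determines
$\nu(1)$. The factor involving $q_i$ in the value of $M$ is
$\prod_n([n_i]!)^{\nu(n)}$, evaluated at $q_i$. It is therefore the same for $M$ and
$N$, and it is non-zero when $q_k$ is generic.

So $M\cong N$ if and only if the exponents of the $t_{ij}$ agree for every chain of
free powers. For a long initial segment of the list, these exponents are the
coordinates of $\omega$. For any other chain of free powers the digits are linear
functions of the digits for the full list, so the exponents are determined
by~$\omega$.
\end{proof}

\begin{corollary}\label{cor:Hermite}
Let $m,d\in\N$. We have $\Sym^d\Sym_mE\cong\Sym^m\Sym_dE$, or equivalently
$\bigwedge^m\Sym^{m+d-1}E$ is self-dual, if and only if the digit vectors of $m$ and
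$d$, for the powers free for $W(m,d)$, are proportional. This holds over every field
only when $m=d$.
\end{corollary}

\begin{proof}
By \eqref{eq:Hermite} and Corollary~\ref{cor:products}, the condition is
$\mbf m\wedge\mbf d=\mbf d\wedge\mbf m$. If $Q\mid m$ then $Q$ is free, and
proportionality forces $Q\mid d$. So if the condition holds for all $p$ then $m\mid d$,
and likewise $d\mid m$.
\end{proof}

By \eqref{eq:hook}, Theorem~\ref{thm:main} also decides all isomorphisms between sums
of tensor products of the hook plethysms $\Delta^{(a+1,1^b)}\Sym^dE$ and their duals.
We give the case of King's complex isomorphism \cite{King}, which was shown in
\cite[Theorem~1.6]{McDW} to fail for certain powers $a$, $b$, $c$ of $p$.

\begin{corollary}\label{cor:King}
Let $a,b\in\N$ and $c\in\N_0$, and set $n=a+b+1$. Then
\begin{equation}\label{eq:King}
\Delta^{(a+1,1^b)}\Sym^{b+c}E\cong\Delta^{(b+1,1^a)}\Sym^{a+c}E
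\end{equation}
if and only if the digit vectors of $a$ and $b$, for the powers free for
$W(a,b)\otimes W(n,c)$, are proportional. There exists $c$ such that \eqref{eq:King}
holds over every field if and only if every prime divisor of $n$ is congruent to $1$
modulo $h=(a+b)/\gcd(a,b)$. In that case one may take any $c\equiv-1\pmod{n!}$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:hook} and Corollary~\ref{cor:products}.
Proportionality means that $\mbf a=\frac a{a+b}(\mbf a+\mbf b)$, and $\mbf a+\mbf b$ is
the digit vector of $n-1$. It therefore holds if and only if $h$ divides every digit
of $n-1$.

Every power $Q$ dividing $n$ is free. So if $p\mid n$ then the lowest digit of $n-1$ is
$p-1$, which proves that the congruences are necessary. Conversely, suppose that they
hold and that $c\equiv-1\pmod{n!}$. Let $p$ be any prime and let $p^e$ be the exact
power dividing $n$. A power $Q\le n$ is free only if it divides $n$. So the digits of
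$n-1$ are $p-1$ ($e$ times), then $n/p^e-1$, then zeros. All are divisible by $h$.
\end{proof}

The congruence condition holds whenever $n$ is prime. For example
$\Delta^{(2,1,1,1)}\Sym^{c+3}E\cong\Delta^{(4,1)}\Sym^{c+1}E$ over every field if and
only if $3\nmid c$. Our last application is to the Star of David identity.

\begin{corollary}\label{cor:David}
Let $m,d\in\N$. There is an isomorphism
\begin{multline*}
W(m-1,d)\otimes W(m+1,d-1)\otimes W(m,d+1)\\
\cong W(m,d-1)\otimes W(m-1,d+1)\otimes W(m+1,d)
\end{multline*}
if and only if $p\ne2$ or $md$ is even. In particular it holds over every field when
$md$ is even.
\end{corollary}

\begin{proof}
The two characters involve the same $q$-factorials, so are equal. Let $Q=Q_1$; none
of the six pairs carries at $Q$. If $Q\mid m$ then the pairs $(m-1,d)$ and $(m-1,d+1)$
force $Q\mid d$ and $Q\mid d+1$, which is impossible. If $Q\mid m+1$ then the pairs
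$(m,d\pm1)$ force $Q=2$, with $m$ and $d$ odd. The same holds with $m$ and $d$
exchanged. So unless $p=2$ and $md$ is odd, adding $\pm1$ to $m$ or $d$ changes only
the lowest digit, and $\omega=3\,\mbf m\wedge\mbf d$ on both sides. In the remaining
case $2$ is free, and for the chain $(1,2)$ the exponents of $t_{01}$ on the two sides
are $(d-m+2)/2$ and $(d-m-2)/2$.
\end{proof}

Theorem~\ref{thm:main} applies equally to $\Delta^\lambda V_n$ whenever this module is
irreducible for $\GL(V_n)$, for instance when $\lambda$ is a $p$-core. It is then a
tilting module for $\GL(V_n)$, so the dual Jacobi--Trudi formula expresses it in $A$ as
a determinant in the exterior powers of $V_n$. General Weyl functors are not covered.
We also note that the theorem gives an isomorphism over each field separately. It
does not provide a single explicit map over $\Z$, as in \cite{MW,GMSW}, and it would be
interesting to know when such maps exist in Corollaries~\ref{cor:King}
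and~\ref{cor:David}.

We have shown that the subring of $A$ generated by the $W(m,d)$ is reduced, and that
the Lucas characters separate its elements. We expect that taking direct summands
does not enlarge this ring.

\begin{conjecture}
The class in $A$ of every direct summand of a tensor product of modules $W(m,d)$ is a
polynomial in the $W(m,d)$.
\end{conjecture}

This holds for tilting summands, since they are polynomials in $E=W(1,1)$. In general
it would imply that the Lucas characters distinguish all the indecomposable summands
of these plethysms.

\end{document}
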